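\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_\prec}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title{Sharp High Density Asymptotics of the Two-Dimensional\\ Fermi Polaron with Arbitrary Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an impurity of mass $M\in(0,\infty]$ coupled by a point interaction to an ideal Fermi gas on a two-dimensional torus. Let $\ell$ be the logarithm of the ratio of the Fermi energy to the two-body binding energy. We prove that, as $\ell\to\infty$, Chevy's polaron energy gives the shift of the ground state energy with a relative error $O(\ell^{-2})$ if $M<\infty$, and $O(\ell^{-2}\log\ell)$ if $M=\infty$, for every size of the torus. Both rates are optimal, and we compute the leading term of the error. The best previous rates were $\ell^{-1}$ for $M>1.225$ and $\ell^{-1/2}$ for $M=\infty$. The restriction on the mass is removed by a bound on the exchange part of the Birman--Schwinger operator that is uniform in the particle number. This bound also shows that the two-dimensional Fermi polaron is stable for every mass.
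\end{abstract}

\section{Introduction}

The Fermi polaron consists of $N$ identical free fermions and one impurity, which attracts them by a force of zero range. We study it on the torus $\Omega=(\R/L\Z)^2$. The Hilbert space is $\HH_N=L^2(\Omega)\otimes\bigwedge^NL^2(\Omega)$, and the formal Hamiltonian is
\begin{equation}\label{formal}
 -\frac1M\Delta_y+\sum_{i=1}^N\big(-\Delta_{x_i}-g\,\delta(x_i-y)\big).
\end{equation}
We allow every mass $M\in(0,\infty]$ and put $\alpha=1/M$, $m=1+\alpha$ and $p=-i\nabla_y$.

To give a meaning to \eqref{formal}, let $a_r$, for $r\in\frac{2\pi}L\Z^2$, annihilate a fermion in the state $L^{-1}e^{irx}$. Set
\[
 d_r=e^{iry}a_r,\qquad \psi_n=\frac1L\sum_{r^2\le n}d_r,\qquad
 g_n^{-1}=\frac1{L^2}\sum_{r^2\le n}\frac1{mr^2-E_B},
\]
where the parameter $E_B<0$ is the two-body ground state energy. The Hamiltonian $H$ is the strong resolvent limit of $\alpha p^2+\sum_rr^2a_r^*a_r-g_n\psi_n^*\psi_n$ on $\HH_N$, constructed by Griesemer and Linden \cite{GL2}; see also \cite{DFT,DR}. For $M=\infty$, a translation of the fermions by $y$ turns $H$ into the identity tensored with the Hamiltonian of a fixed scatterer, which is the model of Linden and Mitrouskas \cite{LM}.

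Given a Fermi energy $\mu$, we take $N=N(\mu)=|\{r:r^2\le\mu\}|$ and write
\[
 E(\mu)=\inf\sigma(H),\qquad E_0(\mu)=\sum_{r^2\le\mu}r^2,\qquad \ell=\log(\mu/|E_B|).
\]
High density and weak coupling both mean $\ell\gg1$. Throughout, the letter $k$ denotes a momentum with $k^2>\mu$, the letter $q$ one with $q^2\le\mu$, and $r$ an arbitrary one. We abbreviate $\int_r=L^{-2}\sum_r$, and similarly $\int_k$, $\int_q$ and $\int_{k,q}$. True integrals always carry a differential.

An impurity at rest needs the energy
\[
 \omega_{kq}=k^2-q^2+\alpha(k-q)^2
\]
to create a particle-hole pair. Chevy's ansatz \cite{Chevy}, which allows one such pair, leads to the \emph{polaron equation}
\begin{equation}\label{polaron}
 z=\int_q\frac1{G(z,q)},\qquad
 G(z,q)=\int_r\Big(\frac1{mr^2-E_B}-\frac{\chi(r^2>\mu)}{\omega_{rq}+z}\Big).
\end{equation}
The \emph{polaron energy} is $e_P(\mu)=-z_P$, where $z_P$ is the largest positive solution.

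The inequality $E(\mu)\le E_0(\mu)+e_P(\mu)$ was proved in \cite{GL2}. For $M=\infty$, Linden and Mitrouskas \cite{LM} showed that the two sides differ by at most $C|e_P(\mu)|\,\ell^{-1/2}$, and they raised the question of finite mass. Mitrouskas \cite{Mi} then obtained the bound $C|e_P(\mu)|\,\ell^{-1}$ for $M>1.225$. Both results assume $L^2|E_B|\ge1$. The mass condition excludes the case $M=1$ of a spin-imbalanced gas. It comes from the problem of stability: a lower bound on $H$ that is uniform in $N$ was proved for $M>1.225$ in \cite{GL1}, and the case of smaller masses is stated as open in \cite{GL1} and \cite[Remark 1.6]{Mi}.

Our \textbf{main result} removes the conditions on $M$ and $L$ and determines the true size of the error. For $L^2|E_B|\ge1$ it gives
\[
 E(\mu)-E_0(\mu)-e_P(\mu)\sim
 \begin{cases}-\kappa_M\,\mu\,\ell^{-3},&M<\infty,\\ -\mu\,\ell^{-3}\log\ell,&M=\infty,\end{cases}
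\]
with an explicit constant $\kappa_M>0$. We also prove stability for all $M$ and compute three terms of the expansion of $E(\mu)-E_0(\mu)$.

Like \cite{LM,Mi}, we start from the Birman--Schwinger principle of \cite{GL2}. In \cite{GL1}, the boundedness of fermionic annihilation operators is used for momenta below a fixed cutoff. We use it instead on every dyadic shell of the total kinetic energy, and find that the exchange term is bounded by an absolute constant. For the energy asymptotics we take a second Schur complement, an idea from \cite{LM}. Here it serves to eliminate the high energies, in the spirit of the Feshbach method \cite{BFS}. What remains is a weak, regular interaction, which we treat by completing a square and normal ordering. The Laplace representation of energy denominators, used for positivity in \cite{GL1,LM}, is combined with the standard Gaussian representation of the heat semigroup of the impurity.

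In the physics literature, Combescot and Giraud \cite{CG} attributed the accuracy of Chevy's ansatz to the weak dependence of the energy denominators on the hole momenta. Our result supports this explanation, since $\kappa_M$ is an integrated variance of $1/\omega_{kq}$ with respect to $q$. For the two-dimensional polaron equation, and for its comparison with the phase shift formula for a fixed scatterer in infinite volume, see \cite{ZBP,Parish}. We do not treat three dimensions, where energy bounds for $M>0.36$ are due to Moser and Seiringer \cite{MS1,MS2}.

Section \ref{s:main} contains the precise statements. Stability is proved in Section \ref{s:prelim}. Section \ref{s:red} eliminates the high energies, and Section \ref{s:third} computes $E(\mu)$ to third order. In Section \ref{s:limit} we compare the outcome with the polaron energy. Lattice sums and explicit integrals are collected in two appendices.

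\section{Main result}\label{s:main}

For $M<\infty$ define
\begin{equation}\label{kappa}
 \kappa_M=\frac{m^3}{2\pi^3}\int_{|k|>1}dk\int_{|q|<1}dq\int_{|q'|<1}dq'\,
 \Big(\frac1{\omega_{kq}}-\frac1{\omega_{kq'}}\Big)^2 .
\end{equation}
This number is positive and finite, and $\kappa_1=8(1-\log2)$; see Appendix B.

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $M_0>0$ there are constants $\ell_0,C>0$ such that
\begin{equation}\label{mainbound}
 \big|E(\mu)-E_0(\mu)-e_P(\mu)\big|\le C\,|e_P(\mu)|\,\frac{\log\big(2+\min\{M,\ell\}\big)}{\ell^2}
\end{equation}
for all $M\in[M_0,\infty]$, all $\ell\ge\ell_0$ and all $L>0$.
\item Fix $M\in(0,\infty]$. As $\ell\to\infty$, uniformly for $L^2|E_B|\ge1$,
\[
 E(\mu)-E_0(\mu)-e_P(\mu)=-\frac{\mu}{\ell^3}\cdot
 \begin{cases}
 \kappa_M+O(\ell^{-1/2}),&M<\infty,\\[1mm]
 \log\ell+1-\dfrac{\pi^2}3+O(\ell^{-1/2}),&M=\infty.
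 \end{cases}
\]
\end{enumerate}
\end{thm}

\begin{thm}[Stability]\label{t:stab}
Let $0<M<\infty$, $E_B<0$ and $C_M=e^{280\pi(1+1/M)}$.
\begin{enumerate}[label=(\alph*)]
\item For all $\mu,L>0$ we have $E(\mu)-E_0(\mu)\ge C_ME_B-3\mu-L^{-2}$.
\item The Hamiltonian $H_N$ of $N$ fermions and the impurity in $\R^2$, as defined in \cite{GL1}, satisfies $H_N\ge C_ME_B$ for all $N$.
\end{enumerate}
\end{thm}

To state the expansion of the energy, let $\beta=(1-\alpha)/(1+\alpha)$ and
\begin{gather*}
 F(x)=-\log m-2\log\frac{\sqrt{1-x}+\sqrt{1-\beta^2x}}2,\qquad A_2=\int_0^1F(x)\,dx,\\
 A_3=\int_0^1F(x)^2\,dx-\frac{m^2}{\pi^3}\int_{|k|>1}dk\,\Big(\int_{|q|<1}\frac{dq}{\omega_{kq}}\Big)^2 .
\end{gather*}

\begin{thm}\label{t:exp}
Fix $M\in(0,\infty]$ and $\delta>0$. As $\ell\to\infty$, uniformly for $L^2|E_B|\ge\ell^2$,
\[
 E(\mu)-E_0(\mu)=-m\mu\Big(\frac1\ell+\frac{A_2}{\ell^2}+\frac{A_3}{\ell^3}+O(\ell^{-4+\delta})\Big).
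\]
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item (Optimality) For $L^2|E_B|\ge1$ one has $|e_P(\mu)|\sim m\mu/\ell$; see Section \ref{s:limit}. Hence part (b) of Theorem \ref{t:main} shows that the rate in \eqref{mainbound} cannot be improved for any fixed mass.
\item (Special masses) For $M=1$ we have $A_2=\log2-1$ and $A_3=\log^22+6\log2-6$. For $M=\infty$ we have $A_2=1$ and $A_3=2-\pi^2/3$, which is what one obtains by expanding the phase shift formula of the physics literature.
\item (Thermodynamic limit) The estimates pass to the upper and lower limits as $L\to\infty$. We do not prove that these two limits coincide.
\end{enumerate}
\end{remarks}

Unless stated otherwise, constants below depend only on a lower bound $M_0$ for the mass.

\section{Preliminaries and stability}\label{s:prelim}

Let $\mu\ge0$ and $\eps_r=r^2-\mu$. On the tensor product of $L^2(\Omega)$ with the fermionic Fock space we define the non-negative operators
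\[
 T=\sum_k\eps_k\,a_k^*a_k+\sum_q|\eps_q|\,a_qa_q^*,\qquad H_0=T+\alpha p^2 .
\]
On $\HH_N$, where $N=N(\mu)$, the operator $H_0$ is the kinetic energy minus $E_0(\mu)$. Let $\mathcal D\subset\HH_{N-1}$ be the linear span of the products of plane waves.

We use the following Birman--Schwinger principle. It is proved in \cite[Sections 4--6]{GL2} for $M<\infty$ (see also \cite[Proposition 2.1]{Mi}) and in \cite[Section 3 and Appendix A]{LM} for $M=\infty$. \emph{For every $z>0$ the limit
\begin{equation}\label{phidef}
 \phi(z)=\lim_{n\to\infty}\big(g_n^{-1}-\psi_n(H_0+z)^{-1}\psi_n^*\big)
\end{equation}
exists on $\mathcal D$ and is essentially self-adjoint there. Its closure, also called $\phi(z)$, satisfies}
\begin{equation}\label{BS}
 E(\mu)\ge E_0(\mu)-z\quad\Longleftrightarrow\quad\phi(z)\ge0 .
\end{equation}

The operators $d_r$ obey the canonical anticommutation relations. Therefore
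\begin{equation}\label{CAR}
 \norm{d(h)}^2=\int_r|h(r)|^2,\qquad\text{where}\quad d(h)=\frac1L\sum_rh(r)\,d_r .
\end{equation}
For functions $\Theta$ of the commuting operators $T$ and $p$ we have the pull-through formula
\begin{equation}\label{pull}
 d_r\,\Theta(T,p)=\Theta(T+\eps_r,p-r)\,d_r .
\end{equation}
For $\Lambda>2\mu$, normal ordering in \eqref{phidef} thus gives $\phi(\Lambda)=D+X$ on $\mathcal D$, with
\begin{align}
 D&=\int_r\Big(\frac1{mr^2-E_B}-\frac1{T+\eps_r+\alpha(p-r)^2+\Lambda}\Big),\label{Ddef}\\
 X&=\frac1{L^2}\sum_{r,r'}d_r^*\,\frac1{T+\eps_r+\eps_{r'}+\alpha(p-r-r')^2+\Lambda}\,d_{r'} .\label{Xdef}
\end{align}
At $T=0$ and $p=0$ the function $D$ takes the value $\Gamma(\Lambda-\mu)$, where
\[
 \Gamma(\tau)=\int_r\Big(\frac1{mr^2-E_B}-\frac1{mr^2+\tau}\Big).
\]
Since $\Gamma(|E_B|)=0$, Lemma \ref{l:heat}(b) shows that
\begin{equation}\label{Gammalog}
 0\le\Gamma(\tau)-\frac1{4\pi m}\log\frac\tau{|E_B|}\le\frac C{L^2|E_B|}\qquad(\tau\ge|E_B|).
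\end{equation}

\begin{lemma}\label{l:UV}
Let $\Lambda\ge3\mu+L^{-2}$. Then $\norm X\le70$ and $\phi(\Lambda)\ge\Gamma(\Lambda-\mu)-70$. Moreover, for $\mu+L^{-2}\le s\le\Lambda$,
\begin{equation}\label{lowenergy}
 \big\|\big(\phi(\Lambda)-\Gamma(\Lambda-\mu)\big)\,\chi(H_0\le s)\big\|\le C\sqrt{s/\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
If $\eps_r>s\ge0$, the mode $r$ is empty in every state with $T\le s$. For $s\ge\mu+L^{-2}$, the number of the remaining modes is at most $(1+L\sqrt{\mu+s}/\pi)^2\le3sL^2$. So \eqref{CAR} gives
\begin{equation}\label{Pauli}
 \norm{d(h)\,\chi(T\le s)}\le\sqrt{3s}\,\norm h_\infty\qquad(s\ge\mu+L^{-2}).
\end{equation}

We estimate $X$ with the sums restricted to $r^2,r'^2\le n$. The bounds will not depend on $n$. For $t>0$ let $\xi\in\R^2$ be a centered Gaussian vector with covariance $2\alpha t$ times the identity, so that $\EE\,e^{i\xi p}=e^{-t\alpha p^2}$. Put
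\[
 Y_{t,\xi}=e^{-t\Lambda/2}\,d(h_{t,\xi})\,e^{-tT/2},\qquad
 h_{t,\xi}(r)=e^{-t\eps_r/2-i\xi r}\,\chi(r^2\le n).
\]
Writing the denominator in \eqref{Xdef} as a Laplace integral and using \eqref{pull}, we obtain
\[
 X=\int_0^\infty dt\;\EE\big[\,Y_{t,-\xi}^*\,e^{i\xi p}\,Y_{t,\xi}\,\big].
\]
Let $\lambda_j=2^j\Lambda$, $\Pi_0=\chi(T\le\lambda_0)$, and $\Pi_j=\chi(\lambda_{j-1}<T\le\lambda_j)$ for $j\ge1$. Since $e^{-t\Lambda/2}\norm{h_{t,\xi}}_\infty\le e^{-t\Lambda/4}$, it follows from \eqref{Pauli} that
\[
 \norm{Y_{t,\xi}\Pi_j}\le\sqrt{3\lambda_j}\,e^{-t\lambda_j/4},\qquad
 \norm{Y_{t,\xi}\,\chi(T\le s)}\le\sqrt{3s}.
\]
The operator $e^{i\xi p}$ is unitary. Integration over $t$ therefore gives
\[
 \norm{\Pi_iX\Pi_j}\le\frac{12\sqrt{\lambda_i\lambda_j}}{\lambda_i+\lambda_j}\le12\cdot2^{-|i-j|/2},\qquad
 \norm{\Pi_iX\chi(T\le s)}\le12\cdot2^{-i/2}\sqrt{s/\Lambda}.
\]
By the Schur test, $\norm X\le12\sum_{j\in\Z}2^{-|j|/2}<70$. Summing squares in the second bound yields $\norm{X\chi(T\le s)}\le17\sqrt{s/\Lambda}$.

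The function $D$ increases with $T$, so Lemma \ref{l:heat}(a) gives $D\ge\Gamma(\Lambda-\mu)$. Where $H_0\le s$, we also have
\[
 D-\Gamma(\Lambda-\mu)\le\int_r\frac{s+2\sqrt{\alpha s}\,|r|}{(r^2+\Lambda-\mu)^2}\le C\sqrt{s/\Lambda},
\]
because $\Lambda-\mu\ge\max\{L^{-2},\Lambda/2\}$. As $T\le H_0$, this proves \eqref{lowenergy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
(a) Take $\Lambda=3\mu+L^{-2}+C_M|E_B|$. Then $\Gamma(\Lambda-\mu)\ge70$ by \eqref{Gammalog}. Thus $\phi(\Lambda)\ge0$, and \eqref{BS} applies.

(b) Let $T$ and $P_f$ now be the kinetic energy and the momentum on the fermionic Fock space over $L^2(\R^2)$. By \cite[Section 1]{GL1}, $H_N\ge-\Lambda$ holds whenever $\Lambda>0$ and
\[
 \frac1{4\pi m}\log\frac{(M+1)^{-1}P_f^2+T+\Lambda}{|E_B|}+X\ge0
\]
on the sector with $N-1$ fermions. Here $X$ is \eqref{Xdef} with $\mu=0$, $p=-P_f$, $d_r=a_r$, and with $L^{-2}\sum_{r,r'}$ replaced by $(2\pi)^{-2}\iint dr\,dr'$. For $d(h)=(2\pi)^{-1}\int h(r)a_r\,dr$, the bound \eqref{Pauli} holds for all $s>0$, since the disc $r^2\le s$ has area $\pi s$. The estimate of $X$ above used only this bound, the pull-through formula for $T$, and the fact that $e^{i\xi p}$ is a unitary commuting with $T$. Hence $\norm X\le70$ for all $\Lambda>0$ and all $N$, and we may take $\Lambda=C_M|E_B|$.
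\end{proof}

\section{Reduction to a regular interaction}\label{s:red}

The quantities $E$, $E_0$ and $e_P$ depend on $\mu$ only through the set of lattice points with $r^2\le\mu$. If $N(\mu)=1$, we may therefore take $\mu=0$. Then $X=0$, and $\inf\sigma(\phi(z))=\Gamma(z)$ by Lemma \ref{l:heat}(a), while \eqref{polaron} reduces to $\Gamma(z)=0$. So $E=e_P=E_B$ and $E_0=0$, and \eqref{mainbound} is trivial.

From now on $N(\mu)>1$, that is, $R=\mu L^2/4\pi^2\ge1$. We change $\mu$ so that $R$ becomes $\lfloor R\rfloor+\frac12$. This changes $\log\mu$ and $\ell$ by $O(1)$, and by $O(e^{-\ell})$ if $L^2|E_B|\ge1$, which does not affect our claims. After scaling we may thus assume that
\begin{equation}\label{norm}
 \mu=1,\qquad R=L^2/4\pi^2\in\{\tfrac32,\tfrac52,\dots\}.
\end{equation}
The density $\rho=\int_q1$ then lies between two positive absolute constants.

Our small parameter is $\gamma=1/\Gamma(1)$. By \eqref{Gammalog},
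\begin{equation}\label{gammaell}
 0<\gamma\le4\pi m/\ell .
\end{equation}
We write $A\prec B$ if, for every $\delta>0$, the inequality $A\le C_\delta\gamma^{-\delta}B$ holds for all sufficiently small $\gamma$. The constant and the threshold may depend only on $\delta$ and $M_0$. The symbol $\Op(B)$ denotes a quantity whose modulus is $\prec B$. We fix an infrared scale, an ultraviolet scale and the corresponding coupling constant by
\[
 \eta=\gamma^4,\qquad\Lambda=\gamma^{-8},\qquad g=1/\Gamma(\Lambda-1).
\]
Lemma \ref{l:heat}(b) gives $0\le g^{-1}-\gamma^{-1}\le C\log\Lambda$. Hence $g=\gamma+\Op(\gamma^2)$.

For $0<z\le1$ define $K_z$ by $K_z^{-1}=(H_0+z)^{-1}-(H_0+\Lambda)^{-1}$, that is,
\[
 K_z=H_0+z+\frac{(H_0+z)^2}{\Lambda-z}.
\]
Put $K=K_\eta$ and $\norm u_K=\norm{K^{1/2}u}$ for $u\in\Dom(K^{1/2})=\Dom(H_0)$. From the formula for $K_z$,
\begin{equation}\label{Kz}
 K+z-\eta\le K_z\le(1+4/\Lambda)(K+z)\qquad(\eta\le z\le1).
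\end{equation}
We have $K^{-1}=f(H_0)$, where
\[
 f(x)=\frac1{x+\eta}-\frac1{x+\Lambda}=\int_0^\infty w(t)e^{-tx}\,dt,\qquad w(t)=e^{-\eta t}-e^{-\Lambda t}.
\]
With $S(t)=\eta+1/t$,
\begin{equation}\label{wint}
 \int_0^\infty w(t)\,(1+\eta t)\,S(t)\,dt\le\log(\Lambda/\eta)+3\prec1 .
\end{equation}

Finally, we introduce annihilation operators for particles and for holes:
\[
 c_k=d_k,\qquad b_q=d_q^*,\qquad c(h)=\frac1L\sum_kh(k)c_k,\qquad b(h)=\frac1L\sum_qh(q)b_q .
\]
We write $c=c(1)$, $b=b(1)$ and $\psi=c+b^*$. Note that $bb^*+b^*b=\rho$.

\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\int_re^{-t|\eps_r|}\prec S(t)$, uniformly in $t>0$.
\item $\int_rf(|\eps_r|)\prec1$ and $\int_{k,q}(\omega_{kq}+\eta)^{-2}\prec1$.
\item For bounded $h$, the operators $c(h)$ and $b(h)$ are defined on $\Dom(H_0)$, and
\[
 \norm{c(h)u}+\norm{b(h)u}\prec\norm h_\infty\norm u_K .
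\]
Moreover, $\psi_nK^{-1/2}\to\psi K^{-1/2}$ in norm as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(s)=\int_r\chi(|\eps_r|\le s)$. By Lemma \ref{l:count}, $\nu(s)\prec s+\eta$ for all $s\ge0$. The sum in (a) equals $\int_0^\infty te^{-ts}\nu(s)\,ds$, which proves (a). Together with \eqref{wint}, this gives the first bound in (b).

For the second bound we use $\omega_{kq}\ge\eps_k+|\eps_q|$. The terms with $\eps_k>1$ contribute $O(1)$, and the other terms satisfy $(\omega_{kq}+\eta)^{-2}\le4f(\eps_k)f(|\eps_q|)$.

For (c), let $s_j=2^j\eta$, $\Pi_0=\chi(T\le s_0)$, and $\Pi_j=\chi(s_{j-1}<T\le s_j)$ for $j\ge1$. The operators $c_k$ with $\eps_k>s_j$ and $b_q$ with $|\eps_q|>s_j$ vanish on $\Ran\Pi_j$. On this subspace we also have $K\ge\frac14s_j(1+s_j/\Lambda)$. For finitely supported $h$, \eqref{CAR} and the Cauchy--Schwarz inequality give
\[
 \norm{c(h)u}\le\norm h_\infty\sum_j\nu(s_j)^{1/2}\norm{\Pi_ju}
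 \prec\norm h_\infty\Big(\sum_j\frac1{1+s_j/\Lambda}\Big)^{1/2}\norm u_K,
\]
and the same holds for $b(h)$. The last sum is at most $C\log(\Lambda/\eta)$. If $h$ is supported in $k^2>n$, only the terms with $s_j>n-1$ occur. This proves the extension to bounded $h$ and the norm convergence.
\end{proof}

By Lemma \ref{l:UV}, $\phi(\Lambda)\ge g^{-1}-70>0$ for small $\gamma$. We can therefore define
\[
 \mathcal Q(u)=\sprod{\psi u}{\phi(\Lambda)^{-1}\psi u},\qquad u\in\Dom(H_0)\cap\HH_N .
\]
In what follows, $u$ always belongs to this space.

\begin{lemma}\label{l:crit}
Let $0<z\le1$. Then $E\ge E_0-z$ if and only if $\mathcal Q(u)\le\norm{K_z^{1/2}u}^2$ for all $u$.
\end{lemma}

\begin{proof}
By \eqref{phidef} and Lemma \ref{l:basic}(c), $\phi(z)=\phi(\Lambda)-VV^*$ with the bounded operator $V=\psi K_z^{-1/2}:\HH_N\to\HH_{N-1}$. So $\phi(z)\ge0$ is equivalent to $\norm{\phi(\Lambda)^{-1/2}V}\le1$. Now apply \eqref{BS}.
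\end{proof}

The next lemma replaces $\phi(\Lambda)^{-1}$ by the number $g$.

\begin{lemma}\label{l:eff}
For all $u$,
\begin{equation}\label{effup}
 \mathcal Q(u)-g\norm{\psi u}^2\prec\gamma^2\norm u_K^2+\gamma^4\norm u^2 .
\end{equation}
If $cu\in\Ran\chi(H_0\le m)$, then also
\begin{equation}\label{efflow}
 g\norm{\psi u}^2-\mathcal Q(u)\prec\gamma^4\big(\norm u_K^2+\norm u^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\chi(H_0\le\Lambda^{1/2})$, $P^\perp=1-P$ and $Z=\phi(\Lambda)^{-1}-g$. Lemma \ref{l:UV} gives $-g\le Z\le C\gamma^2$ and
\[
 \norm{ZP}=g\,\norm{\phi(\Lambda)^{-1}(\phi(\Lambda)-g^{-1})P}\le Cg^2\Lambda^{-1/4}\le C\gamma^4 .
\]
Since $\norm{Z-P^\perp ZP^\perp}\le2\norm{ZP}$, we obtain
\begin{equation}\label{Zbound}
 -gP^\perp-C\gamma^4\le Z\le C\gamma^2P^\perp+C\gamma^4 .
\end{equation}
The operator $b_q^*$ changes $(T,p)$ into $(T+|\eps_q|,p+q)$. So it changes a value $x$ of $H_0$ into a value that is at most $2x+1+2\alpha$. For small $\gamma$ it follows that
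\[
 \norm{P^\perp b^*u}^2\le\rho\,\norm{\chi(H_0>\tfrac13\Lambda^{1/2})u}^2\le C\gamma^4\norm u_K^2 .
\]
In addition, $\norm{cu}\prec\norm u_K$ and $\norm{\psi u}\prec\norm u_K+\norm u$. Both claims follow by taking the expectation of \eqref{Zbound} in $\psi u$. For \eqref{efflow} we use that $P^\perp cu=0$.
\end{proof}

\section{The energy to third order}\label{s:third}

For $\eta\le z\le1$ let
\[
 J_z(q)=\int_k\Big(\frac1{\omega_{kq}+z}-\frac1{\omega_{kq}+\Lambda}\Big),
\]
and define
\[
 Q_2=\int_qJ_\eta(q),\qquad Q_{\rm h}=\int_k\Big(\int_qf(\omega_{kq})\Big)^2,\qquad Q_3=\int_qJ_\eta(q)^2-Q_{\rm h}.
\]
By Lemma \ref{l:basic}(b), $0\le J_z(q)\le J_\eta(q)\prec1$, and $Q_2$, $Q_{\rm h}$, $Q_3$ are $\Op(1)$. This section proves the following formula.

\begin{prop}\label{p:third}
$E-E_0=-z_*+\Op(\gamma^4)$, where $z_*=g\rho+g^2Q_2+g^3Q_3$.
\end{prop}

We need one more lemma. On $\HH_N$ consider
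\[
 B=b\,cK^{-1/2},\qquad W=(cK^{-1/2})^*cK^{-1/2}-(bK^{-1/2})^*bK^{-1/2}.
\]
Lemma \ref{l:basic}(c) gives $\norm B\prec1$ and $\norm W\prec1$. With $\tilde u=K^{1/2}u$ we have
\begin{align}
 \norm{\psi u}^2&=\rho\norm u^2+\norm{cu}^2-\norm{bu}^2+2\Re\sprod{b^*u}{cu}\notag\\
 &=\rho\norm u^2+\sprod{\tilde u}{W\tilde u}+2\Re\sprod{B^*u}{\tilde u}.\label{psisq}
\end{align}
Let $\Psi_0\in\HH_N$ be the normalized Fermi sea with the impurity at rest. It is annihilated by $T$, $p$, and all $c_k$ and $b_q$. Put
\[
 v=K^{-1/2}B^*\Psi_0=\frac1{L^2}\sum_{k,q}f(\omega_{kq})\,c_k^*b_q^*\Psi_0 .
\]
The vectors $c_k^*b_q^*\Psi_0$ are orthonormal eigenvectors of $H_0$ with eigenvalues $\omega_{kq}$. Hence $\norm v\prec1$ and
\begin{equation}\label{vev}
 \sprod{\Psi_0}{BB^*\Psi_0}=\norm v_K^2=Q_2,\qquad
 \sprod{\Psi_0}{BWB^*\Psi_0}=\norm{cv}^2-\norm{bv}^2=Q_3 .
\end{equation}

\begin{lemma}\label{l:wick}
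For all $u$,
\[
 |\sprod u{(BB^*-Q_2)u}|\prec\norm u_K^2,\qquad|\sprod u{(BWB^*-Q_3)u}|\prec\norm u_K^2 .
\]
\end{lemma}

\begin{proof}
We restrict all particle momenta to $k^2\le n$ and prove bounds that are uniform in $n$. By Lemma \ref{l:basic}(c), this is sufficient. We begin with the second estimate.

For $t_1,t_2>0$ let $\xi_1,\xi_2$ be independent centered Gaussian vectors with covariances $2\alpha t_1$ and $2\alpha t_2$. Set $U_j=e^{-t_jT+i\xi_jp}$, $t=t_1+t_2$ and $\xi=\xi_1+\xi_2$. Then $\norm{U_j}\le1$ and $\EE\,U_j=e^{-t_jH_0}$, so that
\begin{equation}\label{word}
 BWB^*=\iint dt_1\,dt_2\;w(t_1)w(t_2)\;\EE\big[\,bc\;U_1\,(c^*c-b^*b)\,U_2\;c^*b^*\,\big].
\end{equation}
By \eqref{pull},
\begin{align*}
 c_kU_j&=e^{-t_j\eps_k-i\xi_jk}\,U_jc_k,& U_jc_k^*&=e^{-t_j\eps_k-i\xi_jk}\,c_k^*U_j,\\
 b_qU_j&=e^{-t_j|\eps_q|+i\xi_jq}\,U_jb_q,& U_jb_q^*&=e^{-t_j|\eps_q|+i\xi_jq}\,b_q^*U_j .
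\end{align*}
In \eqref{word} we move all creation operators to the far left and all annihilation operators to the far right. This produces a fixed number of terms of the form
\begin{equation}\label{monomial}
 \pm(\text{product of $3-j$ contractions})\cdot A_1^*\cdots A_j^*\;U_1U_2\;A_j'\cdots A_1',\qquad0\le j\le3,
\end{equation}
where each $A_i$ and $A_i'$ is of the form $c(h)$ or $b(h)$ with $\norm h_\infty\le1$.

We call the two operators between $U_1$ and $U_2$ in \eqref{word} \emph{inner}, and the other four \emph{outer}. The inner operators are already normal ordered, so they are not contracted with each other. By Lemma \ref{l:basic}(a) and \eqref{CAR}, the following bounds hold uniformly in $\xi_1,\xi_2$.
\begin{itemize}
\item A contraction of the inner creation operator is $\Op(S(t_1))$.
\item A contraction of the inner annihilation operator is $\Op(S(t_2))$.
\item A contraction of two outer operators is $\Op(S(t))$.
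\item An uncontracted outer operator has passed both $U_1$ and $U_2$. It therefore has $|h(r)|\le e^{-t|\eps_r|}$, and its norm is $\prec S(t)^{1/2}$.
\end{itemize}

\emph{Terms with $j\ge1$.} By anticommutation we arrange that the inner creation operator, if uncontracted, is $A_1^*$, and that the inner annihilation operator, if uncontracted, is $A_1'$. Lemma \ref{l:basic}(c) gives $\norm{A_1u}\,\norm{A_1'u}\prec\norm u_K^2$. The other $2j-2$ operators are outer, and we bound them in norm. Together with the $3-j$ contractions they contribute
\[
 S(t_1)^{i_1}S(t_2)^{i_2}S(t)^{2-i_1-i_2}\le S(t_1)S(t_2)
\]
for some $i_1,i_2\in\{0,1\}$, where we used that $S$ is decreasing. By \eqref{wint}, the contribution of these terms to $\sprod u{BWB^*u}$ is $\Op(\norm u_K^2)$.

\emph{Terms with $j=0$.} Their sum is $\Sigma\,U_1U_2$, with a scalar $\Sigma$ satisfying $|\Sigma|\prec S(t_1)S(t_2)S(t)$. Only these terms contribute to the expectation in $\Psi_0$. So \eqref{vev} gives
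\[
 Q_3=\iint dt_1\,dt_2\,w(t_1)w(t_2)\,\EE\,\Sigma .
\]
The sets of particle and hole momenta are symmetric under $r\mapsto-r$. Hence $\Sigma$ is even in $(\xi_1,\xi_2)$, and $\EE[\Sigma\,U_1U_2]=\EE[\Sigma\,e^{-tT}\cos(\xi p)]$. As functions of $T$ and $p$,
\begin{align*}
 \big|\EE[\Sigma\,(U_1U_2-1)]\big|
 &\le\sup_{\xi_1,\xi_2}|\Sigma|\cdot\EE\big[1-e^{-tT}\cos(\xi p)\big]
 =\sup_{\xi_1,\xi_2}|\Sigma|\cdot(1-e^{-tH_0})\\
 &\prec S(t_1)S(t_2)\,tS(t)\,H_0 .
\end{align*}
Now $tS(t)\le(1+\eta t_1)(1+\eta t_2)$ and $H_0\le K$. Another application of \eqref{wint} proves the second estimate.

For the first estimate we normal order $BB^*=\int dt\,w(t)\,\EE[bc\,Uc^*b^*]$, where $U=e^{-tT+i\xi p}$. A term that is not fully contracted contains, apart from $A_1^*$, $U$ and $A_1'$, either one contraction or two outer operators. Its expectation in $u$ is thus $\Op(S(t)\norm u_K^2)$. The fully contracted term is $\Sigma U$, where $\Sigma$ is even in $\xi$ and $|\Sigma|\prec S(t)^2$. As above, $|\EE[\Sigma(U-1)]|\prec(1+\eta t)S(t)H_0$. The claim follows from \eqref{wint} and \eqref{vev}.
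\end{proof}

\begin{proof}[Proof of Proposition \ref{p:third}]
Fix $\delta\in(0,1)$ and let $\gamma$ be small.

\emph{Lower bound.} Put $\theta=\gamma^{2-\delta/2}$ and $A=1-\theta-gW$. Then $A\ge\frac12$ and $\norm{A^{-1}-1-gW}\le2\theta$. Completing a square gives
\[
 2g\Re\sprod{B^*u}{\tilde u}\le\sprod{\tilde u}{A\tilde u}+g^2\sprod u{BA^{-1}B^*u}.
\]
We insert this into \eqref{psisq} and obtain
\[
 g\norm{\psi u}^2\le\big(g\rho+2\theta g^2\norm B^2\big)\norm u^2+(1-\theta)\norm u_K^2+\sprod u{(g^2BB^*+g^3BWB^*)u}.
\]
By Lemma \ref{l:wick} and \eqref{effup},
\begin{align*}
 \mathcal Q(u)&\le\big(z_*+\Op(\gamma^2\theta)\big)\norm u^2+\big(1-\theta+\Op(\gamma^2)\big)\norm u_K^2\\
 &\le(z_*+\gamma^{4-\delta}-\eta)\norm u^2+\norm u_K^2 .
\end{align*}
Now \eqref{Kz} and Lemma \ref{l:crit} show that $E\ge E_0-z_*-\gamma^{4-\delta}$.

\emph{Upper bound.} Take $u=\Psi_0+gv$. Then $cu=gL^{-1}\sum_qJ_\eta(q)\,b_q^*\Psi_0$ lies in $\Ran\chi(H_0\le m)$, and $\sprod{b^*u}{cu}=gQ_2$. By \eqref{psisq} and \eqref{vev},
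\[
 \norm u^2=1+\Op(\gamma^2),\qquad\norm u_K^2=g^2Q_2+O(\eta),\qquad
 \norm{\psi u}^2=\rho\norm u^2+2gQ_2+g^2Q_3 .
\]
For $z=z_*-\gamma^{4-\delta}$, the bounds \eqref{Kz} and \eqref{efflow} give
\begin{align*}
 \norm{K_z^{1/2}u}^2-\mathcal Q(u)&\le(z-g\rho)\norm u^2-g^2Q_2-g^3Q_3+\Op(\gamma^4)\\
 &=-\gamma^{4-\delta}\norm u^2+\Op(\gamma^4)<0 .
\end{align*}
By Lemma \ref{l:crit}, $E<E_0-z_*+\gamma^{4-\delta}$.
\end{proof}

\section{High density limit}\label{s:limit}

We keep the normalization \eqref{norm} and write $\Delta=E_0+e_P-E$. The following lemma holds for every $L$ allowed by \eqref{norm}.

\begin{lemma}\label{l:Delta}
We have $|e_P|=\gamma\rho+\Op(\gamma^2)$ and
\begin{equation}\label{Delta}
 \Delta=\gamma^3\bigg[\rho\int_{k,q}\frac1{(\omega_{kq}+\eta)(\omega_{kq}+\gamma\rho)}
 -\int_k\Big(\int_q\frac1{\omega_{kq}+\eta}\Big)^2\bigg]+\Op(\gamma^4).
\end{equation}
\end{lemma}

\begin{proof}
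Let $\eta\le z\le1$. Since $|\omega_{kq}+1-mk^2|\le C|k|$,
\[
 G(z,q)-g^{-1}+J_z(q)=\int_r\Big(\frac1{mr^2+\Lambda-1}-\frac{\chi(r^2>1)}{\omega_{rq}+\Lambda}\Big)=O(\Lambda^{-1/2}).
\]
Using $J_z(q)\prec1$, we find that $G(z,q)>0$ and
\begin{equation}\label{Gexp}
 \int_q\frac1{G(z,q)}=g\rho+g^2\int_qJ_z(q)+g^3\int_qJ_z(q)^2+\Op(\gamma^4).
\end{equation}
The function $G(z,q)$ increases with $z$. So the left side of \eqref{Gexp} is continuous and decreasing on $[\eta,\infty)$. It is larger than $z$ at $z=\eta$ and smaller than $z$ at $z=1$. Hence \eqref{polaron} has exactly one solution in $[\eta,\infty)$. This solution is $z_P$, and $z_P=\gamma\rho+\Op(\gamma^2)$.

By Lemma \ref{l:basic}(b),
\[
 0\le\int_q(J_\eta-J_{z_P})=(z_P-\eta)\int_{k,q}\frac1{(\omega_{kq}+\eta)(\omega_{kq}+z_P)}\prec\gamma,
\]
and therefore also $0\le\int_q(J_\eta^2-J_{z_P}^2)\prec\gamma$. We subtract \eqref{Gexp} at $z=z_P$ from $z_*$ and apply Proposition \ref{p:third}. This gives
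\[
 \Delta=g^2(z_P-\eta)\int_{k,q}\frac1{(\omega_{kq}+\eta)(\omega_{kq}+z_P)}-g^3Q_{\rm h}+\Op(\gamma^4).
\]
Replacing $g$ by $\gamma$, and $z_P$ and $z_P-\eta$ by $\gamma\rho$, changes each term by a factor $1+\Op(\gamma)$. Finally, $\int_{k,q}(\omega_{kq}+\Lambda)^{-2}\le C/\Lambda$. By the Cauchy--Schwarz inequality, replacing $f(\omega_{kq})$ by $(\omega_{kq}+\eta)^{-1}$ thus changes $Q_{\rm h}$ by $\Op(\gamma^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemmas \ref{l:Delta} and \ref{l:basic}(b) give $|\Delta|\prec\gamma^2|e_P|$. If $\gamma\le\ell^{-2}$, this already implies \eqref{mainbound}.

Suppose now that $\gamma>\ell^{-2}$. All terms of the sum $\Gamma(1)$ are positive, and the term $r=0$ shows that
\[
 \ell^2>\Gamma(1)\ge L^{-2}(e^\ell-1).
\]
So $L$ is exponentially large in $\ell$, and we can replace sums by integrals. Indeed, write $\omega_{kq}=|\eps_k|+|\eps_q|+\alpha(k-q)^2$ and use this formula for all $k\in\R^2$ and $|q|\le2$. The summands of the multiple sums in \eqref{Delta} are then Lipschitz functions. They and their gradients are bounded by $\ell^C(1+k^2)^{-2}$. The lattice cells that meet the unit circle have total area $O(1/L)$. Replacing each normalized sum by $(2\pi)^{-2}$ times the integral, and $\rho$ by $1/4\pi$, therefore costs $O(\ell^C/L)$. With $\zeta=\gamma/4\pi$ we arrive at
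\begin{equation}\label{DeltaI}
 \Delta=\zeta^3\big(I_1-I_2+\Op(\gamma)\big),
\end{equation}
where, with integration over $|k|>1>|q|$,
\begin{equation}\label{Idef}
 I_1=\frac1{\pi^2}\iint\frac{dk\,dq}{(\omega_{kq}+\eta)(\omega_{kq}+\zeta)},\qquad
 I_2=\frac1{\pi^3}\int dk\,\Big(\int\frac{dq}{\omega_{kq}+\eta}\Big)^2 .
\end{equation}
We have $(4\pi\ell^2)^{-1}<\zeta\le m/\ell$ by \eqref{gammaell}, and $\zeta\le C|e_P|$. Hence Lemma \ref{l:int}(a) completes the proof of part (a).

If $L^2|E_B|\ge1$, then \eqref{Gammalog} gives $\zeta=\frac m\ell(1+O(\ell^{-1}))$. In particular $\gamma>\ell^{-2}$, so that \eqref{DeltaI} applies and $|e_P|\sim m/\ell$. Part (b) now follows from Lemma \ref{l:int}(b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
As in the previous proof, we may replace the sums in $z_*$ by integrals, with an exponentially small error. Resumming the geometric series and using Proposition \ref{p:third}, we get
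\begin{equation}\label{resum}
 E_0-E=\int_0^1\frac{m\,dx}{4\pi m/g-j(x)}-\frac{m^3}{\ell^3}I_2+\Op(\ell^{-4}),
\end{equation}
where $j(q^2)=\frac m\pi\int_{|k|>1}f(\omega_{kq})\,dk=\Op(1)$. By \eqref{Gammalog} and the hypothesis on $L$,
\[
 4\pi m/g=\ell+\log\Lambda+O(\ell^{-2}).
\]
The angular average of $m/\omega_{kq}$ is $[(k^2-q^2)(k^2-\beta^2q^2)]^{-1/2}$. As $n\to\infty$, we therefore have
\begin{align*}
 \frac m\pi\int_{1<k^2<n}\frac{dk}{\omega_{kq}}&=\log(mn)+F(q^2)+o(1),\\
 \frac m\pi\int_{1<k^2<n}\frac{dk}{\omega_{kq}+\Lambda}&=\log(mn/\Lambda)+O(\Lambda^{-1/2})+o(1).
\end{align*}
Since $\omega_{kq}\ge k^2-q^2$, adding $\eta$ to the denominator lowers the first expression by at most $m\log(1+\eta/(1-q^2))$. As a function of $q^2$, this has norm $O(\eta^{1/2})=O(\ell^{-2})$ in $L^2(0,1)$. The denominator in \eqref{resum} thus equals $\ell-\tilde F(x)$, where $\norm{\tilde F}_\infty\prec1$ and $\norm{\tilde F-F}_{L^2}=O(\ell^{-2})$. We expand in $\tilde F/\ell$ to second order and use Lemma \ref{l:int} to replace $I_2$ by its value at $\eta=0$. This gives the assertion.
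\end{proof}

\appendix
\section{Lattice sums}

\begin{lemma}\label{l:heat}
Let $0<\tau\le\tau'$ and $p\in\R^2$. Then
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\int_r\Big(\frac1{mr^2+\tau}-\frac1{r^2+\alpha(p-r)^2+\tau}\Big)\ge0$;
\item $\displaystyle0\le\Gamma(\tau')-\Gamma(\tau)-\frac1{4\pi m}\log\frac{\tau'}\tau\le\frac C{L^2\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Poisson summation,
\[
 \vartheta(s,v):=\int_re^{-s(r-v)^2}=\frac1{4\pi s}\sum_{x\in L\Z^2}e^{-x^2/4s}\cos(vx)\le\vartheta(s,0).
\]
We have $r^2+\alpha(p-r)^2=m(r-\alpha p/m)^2+\alpha p^2/m$. The sum in (a) converges absolutely, and it equals
\[
 \int_0^\infty e^{-t\tau}\big(\vartheta(mt,0)-e^{-t\alpha p^2/m}\,\vartheta(mt,\alpha p/m)\big)\,dt\ge0 .
\]
Next, $0\le\vartheta(s,0)-(4\pi s)^{-1}\le CL^{-2}$. The upper bound follows from the Poisson formula if $s\le L^2$, and from $\vartheta(s,0)\le\vartheta(L^2,0)$ otherwise. Inserting this into
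\[
 \Gamma(\tau')-\Gamma(\tau)=\int_0^\infty(e^{-t\tau}-e^{-t\tau'})\,\vartheta(mt,0)\,dt
\]
proves (b).
\end{proof}

\begin{lemma}\label{l:count}
Under \eqref{norm}, $\nu(s)=\int_r\chi(|r^2-1|\le s)\prec s$, uniformly in $s\ge\eta$.
\end{lemma}

\begin{proof}
Comparison with the area gives $\nu(s)\le C(s+1/L)$, which is sufficient for $s\ge1/L$. If $\eta\le s<1/L$, then $R\le\gamma^{-8}$. For each lattice point counted, the integer $Rr^2$ lies within distance $sR$ of $R$. Since $R$ has distance $\frac12$ from $\Z$, there are at most $4sR$ such integers. Each of them is at most $2R$. By \cite[Theorem 338]{HW}, each has at most $C_\delta R^\delta$ representations as a sum of two squares, for every $\delta>0$. Hence $\nu(s)\prec sR/L^2\le s$.
\end{proof}

\section{Evaluation of the integrals}

Let $I_1$ and $I_2$ be given by \eqref{Idef}, with $\zeta$ small and $\eta=(4\pi\zeta)^4$. Denote by $I_1^0$ and $I_2^0$ their values at $\eta=\zeta=0$.

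\begin{lemma}\label{l:int}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For all $M$, $I_1\le C\log(2+\min\{M,1/\zeta\})$ and $I_2\le\pi^2/3$.
\item For fixed $M<\infty$, we have $I_1=I_1^0+O(\zeta^{1/2})$ and $I_2=I_2^0+O(\zeta)$, with constants depending on $M$. Moreover, $\kappa_M=m^3(I_1^0-I_2^0)\in(0,\infty)$.
\item For $M=\infty$, we have $I_1=\log(1/\zeta)+1+O(\zeta)$, $I_2=I_2^0+O(\zeta)$ and $I_2^0=\pi^2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M=\infty$, integration in the variables $k^2-1$ and $1-q^2$ gives
\[
 I_1=\frac{\Phi(\zeta)-\Phi(\eta)}{\zeta-\eta},\qquad I_2=\int_\eta^\infty\log^2(1+1/x)\,dx,
\]
where $\Phi(z)=(1+z)\log(1+z)-z\log z$. Since $\int_0^\infty\log^2(1+1/x)\,dx=\pi^2/3$, this proves (c). It also proves the bound on $I_2$ in (a), because $\omega_{kq}$ increases with $\alpha$.

Let $\mathcal V(s)$ be the measure of the set of $(k,q)$ with $|k|>1>|q|$ and $\omega_{kq}\le s$. On this set, $k^2-1\le s$, $1-q^2\le s$ and $|k-q|\le\sqrt{Ms}$. Hence
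\[
 \mathcal V(s)\le Cs^2\min\{1,\sqrt{Ms}\}\quad(s\le1),\qquad\mathcal V(s)\le\pi^2s\quad(s\ge1).
\]
It follows that
\[
 I_1\le C\int_0^\infty\frac{\mathcal V(s)\,ds}{s^2(s+\zeta)}\le C+C\int_0^1\frac{\min\{1,\sqrt{Ms}\}}{s+\zeta}\,ds,
\]
which proves (a).

For fixed $M<\infty$, the bounds on $\mathcal V$ show that $I_1^0<\infty$, and that
\[
 \iint\big(\omega_{kq}^{-2}-(\omega_{kq}+z)^{-2}\big)\,dk\,dq=2\int_0^\infty\big(s^{-3}-(s+z)^{-3}\big)\mathcal V(s)\,ds=O(z^{1/2}).
\]
With $z=\zeta$ this gives the estimate for $I_1$. With $z=\eta$ it shows that $\omega_{kq}^{-1}-(\omega_{kq}+\eta)^{-1}$ has $L^2$ norm $O(\eta^{1/4})=O(\zeta)$, which gives the estimate for $I_2$. Expanding the square in \eqref{kappa} yields $\kappa_M=m^3(I_1^0-I_2^0)$. This is positive because $\omega_{kq}$ is not constant in $q$.
\end{proof}

For $M=1$ we have $\omega_{kq}=2k\cdot(k-q)$. With $s=(1-|k|^{-2})^{1/2}$,
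\[
 \int_{|q|<1}\frac{dq}{\omega_{kq}}=\pi(1-s),\qquad\int_{|q|<1}\frac{dq}{\omega_{kq}^2}=\frac{\pi(1-s)}{2sk^2}.
\]
Therefore
\[
 I_1^0=\int_0^1\frac{ds}{1+s}=\log2,\qquad I_2^0=\int_0^1\frac{2s\,ds}{(1+s)^2}=2\log2-1,
\]
and $\kappa_1=8(1-\log2)$. In this case $F(x)=\log2-2\log(1+\sqrt{1-x})$, so that
\[
 \int_0^1F\,dx=\log2-1,\qquad\int_0^1F^2\,dx=\log^22+14\log2-10 .
\]
For $M=\infty$ we have $F(x)=-\log(1-x)$. Since $A_3=\int_0^1F^2\,dx-m^2I_2^0$, these formulas give the values in Remark (ii).

\begin{thebibliography}{99}

\bibitem{BFS} V. Bach, J. Fr\"ohlich and I. M. Sigal, \emph{Renormalization group analysis of spectral problems in quantum field theory}, Adv. Math. 137 (1998), 205--298.

\bibitem{Chevy} F. Chevy, \emph{Universal phase diagram of a strongly interacting Fermi gas with unbalanced spin populations}, Phys. Rev. A 74 (2006), 063628.

\bibitem{CG} R. Combescot and S. Giraud, \emph{Normal state of highly polarized Fermi gases: full many-body treatment}, Phys. Rev. Lett. 101 (2008), 050404; arXiv:0804.2638.

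\bibitem{DFT} G. Dell'Antonio, R. Figari and A. Teta, \emph{Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 253--290.

\bibitem{DR} J. Dimock and S. G. Rajeev, \emph{Multi-particle Schr\"odinger operators with point interactions in the plane}, J. Phys. A 37 (2004), 9157--9173.

\bibitem{GL1} M. Griesemer and U. Linden, \emph{Stability of the two-dimensional Fermi polaron}, Lett. Math. Phys. 108 (2018); arXiv:1709.02691.

\bibitem{GL2} M. Griesemer and U. Linden, \emph{Spectral theory of the Fermi polaron}, Ann. Henri Poincar\'e 20 (2019); arXiv:1805.07229.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, Oxford University Press.

\bibitem{LM} U. Linden and D. Mitrouskas, \emph{High density limit of the Fermi polaron with infinite mass}, Lett. Math. Phys. 109 (2019); arXiv:1807.06365.

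\bibitem{Mi} D. Mitrouskas, \emph{The weakly coupled two-dimensional Fermi polaron}, Arch. Ration. Mech. Anal. 249 (2025), article 30. Statements and numbering are quoted from the preprint arXiv:2012.09621.

\bibitem{MS1} T. Moser and R. Seiringer, \emph{Stability of a fermionic $N+1$ particle system with point interactions}, Comm. Math. Phys. 356 (2017), 329--355.

\bibitem{MS2} T. Moser and R. Seiringer, \emph{Energy contribution of a point-interacting impurity in a Fermi gas}, Ann. Henri Poincar\'e 20 (2019); arXiv:1807.00739.

\bibitem{Parish} M. M. Parish, \emph{Polaron-molecule transitions in a two-dimensional Fermi gas}, Phys. Rev. A 83 (2011), 051603(R); arXiv:1102.5534.

\bibitem{ZBP} S. Z\"ollner, G. M. Bruun and C. J. Pethick, \emph{Polarons and molecules in a two-dimensional Fermi gas}, Phys. Rev. A 83 (2011), 021603(R); arXiv:1011.3729.

\end{thebibliography}

\end{document}
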